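# Stable Static Solitons Without Topological or Noether Charge in Relativistic Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper proves that a relativistic field with a linear target space and a single vacuum can have a stable static soliton in 3+1 dimensions. It constructs a smooth Lagrangian for three real scalars and a hedgehog solution such that: (1) the energy density is positive, the dominant energy condition holds, and no characteristic speed exceeds that of light; (2) the Hessian is coercive in every direction except translations and rotations; (3) the soliton is a strict local minimum in the energy norm, modulo those symmetries, and is therefore orbitally stable. A second construction settles, positively, the existence problem which Werbos posed in 1998 for energy densities V(|φ|², |∇φ|²). The last section explains why several simpler relativistic families fall short.

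## 1. Introduction

Derrick's theorem [1] excludes stable static lumps of ordinary scalar fields in three dimensions. The usual ways around it rely on a topological charge, or on time dependence and a Noether charge [2].

Werbos [3] asked whether higher powers of first derivatives could stabilize a lump with no topological charge. His criterion, Strong Second Order Stability (SSOS), requires the Hessian of the energy to be positive except along symmetry directions. His first target was a conjecture which he attributes to Yu. P. Rybakov [4]: that in three or more dimensions, only topological charge can make a soliton a local minimum of a local energy functional. He proposed to seek a counterexample among hedgehogs for densities V(|φ|², |∇φ|²). His final target was a relativistic example in 3+1-D. He developed stability tests but gave no example, and he later posed the existence question again as a challenge [5].

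The closest other results are of three kinds.

- **Negative results.** Endlich et al. [6] exclude stable solitons for galileons and for shift-symmetric derivative theories.
- **Numerical searches with a linear target.** Bachas, Tinyakov and Tomaras [7] found winding solutions in a two-Higgs model, but these were unstable. Criado, Khoze and Spannowsky [8] found metastable electroweak Skyrmions within a spherical ansatz. These objects wind around a 3-sphere in field space, and become topological when some fields are frozen.
- **Results with a spherical target.** The Skyrmion is linearly stable within its symmetry class [9], and local stability has been proved for planar chiral skyrmions [10]. Stable planar states of degree zero have been found numerically in chiral magnets [11]. Speight [12] obtained linearly stable states of every degree, and nested rings, in a planar model with no quadratic gradient term.

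To my knowledge, no earlier work proves either of the two theorems below.

Let φ take values in R³, and write

$$\mathcal L=-W(\varphi,g),\qquad g^{ab}=\nabla\varphi^a\cdot\nabla\varphi^b-\dot\varphi^a\dot\varphi^b. \tag{1}$$

Any such Lagrangian is Poincaré invariant. Its energy density and static energy are

$$\mathcal H=\dot\varphi\cdot\frac{\partial\mathcal L}{\partial\dot\varphi}-\mathcal L,\qquad E(\varphi)=\int W(\varphi,\nabla\varphi\nabla\varphi^T)\,d^3x .$$

For a static solution ψ, let Q(ξ) be the coefficient of t² in E(ψ+tξ). For a hedgehog $\psi=h(r)\hat x$, let 𝒪 be the set of its translates and rotations. The tangent space of 𝒪 at ψ is the six-dimensional space

$$Z=\{(v\cdot\nabla)\psi:\ v=v_0+\omega\times x\}.$$

Norms and distances are those of H¹(R³). Let X be the set of C¹ fields in H¹ which tend to zero at infinity.

**Theorem 1.** There exist a smooth O(3)-invariant W, a smooth, nonzero, exponentially decaying static solution $\psi=h(r)\hat x$, and constants c, δ>0, with the following properties.

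(a) Whenever |φ| is small, $\mathcal L=|\dot\varphi|^2-|\nabla\varphi|^2-|\varphi|^2$. For all fields, $\mathcal H\ge c(|\dot\varphi|^2+|\nabla\varphi|^2+|\varphi|^2)$.

(b) For all fields, the dominant energy condition holds, $\partial^2\mathcal L/\partial\dot\varphi^2\ge c$, and no spacelike hypersurface is characteristic. The strict Legendre–Hadamard condition holds for fields C¹-close to ψ, so the equations are hyperbolic there.

(c) Q(ξ) ≥ c dist(ξ,Z)² for every ξ in H¹. In particular, ψ is SSOS.

(d) If φ∈X and dist(φ,𝒪) ≤ δ, then E(φ) ≥ E(ψ) + c dist(φ,𝒪)².

**Theorem 2.** Put f₀=|φ|² and f₁=|∇φ|². There is a smooth V(f₀,f₁), equal to f₁+f₀/16 near (0,0), such that ∫V has a smooth, nonzero, exponentially decaying hedgehog critical point which satisfies (c). Along this solution ∂V/∂f₁ ≥ 1.

No symmetry is assumed of the perturbations. In both theorems the image of ψ is a ball about the vacuum, so the family tψ contracts the soliton to the vacuum inside its own image. Being static, the soliton also has zero momentum, angular momentum and isospin. Thus the conjecture, as stated in [3], is false.

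Section 2 gives a lemma on quadratic forms. Section 3 proves parts (a)–(c) of Theorem 1, and Section 4 proves (d) and orbital stability. Section 5 proves Theorem 2. Section 6 treats simpler systems and states what remains open.

Several tools are borrowed. Fitting a Lagrangian to a chosen profile is a standard device. The stabilizing term in Section 3 is modelled on relativistic elasticity [13] and on Manton's elastic view of Skyrmions [14]. The use of concavity to obtain the dominant energy condition follows Wong [15].

## 2. Second-Order Stability by Means of Constraints

Both constructions start from an unstable solution. They add a term which leaves that solution unchanged but makes most deformations expensive. The lemma below, a form of a classical principle found in Hestenes [16], says that only the remaining deformations need checking.

Call a bounded quadratic form *regular* if it equals N+R, where N is the square of an equivalent norm and R is continuous under weak convergence. By Rellich's theorem, a Hessian is regular if its gradient part is uniformly positive and it is that of a free massive field outside a ball.

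Differentiating the field equation along 𝒪 shows that Z lies in the null space of the Hessian. That is, Q(ζ,ξ)=0 for all ζ∈Z and all ξ.

**Lemma.** On a Hilbert space, let Q₀ be regular and let Q₁ be bounded and nonnegative. Let Z be a finite-dimensional subspace of both null spaces. Suppose that Q₀(ξ)>0 whenever Q₁(ξ)=0 and ξ∉Z. Then Q₀+KQ₁ ≥ c dist(·,Z)² for all large K.

*Proof.* Otherwise there are unit vectors $\xi_j\perp Z$ with $Q_0(\xi_j)+jQ_1(\xi_j)\le1/j$. A subsequence has a weak limit ξ⊥Z. Weak lower semicontinuity gives Q₁(ξ)=0 and Q₀(ξ)≤0, so ξ=0. Then $R(\xi_j)\to0$, and hence $\liminf Q_0(\xi_j)>0$. This is a contradiction. ∎

## 3. A Causal 3+1-D System With an SSOS Soliton

The profile h will rise from zero to a single maximum and then decay. The field therefore covers a ball in field space twice, once on an inner sheet and once on an outer sheet.

Section 3.1 makes such a profile solve a sigma model. Section 3.2 shows that every instability must deform one of two shells, one on each sheet. Sections 3.3–3.5 turn those shells into heavy elastic solids.

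### 3.1. A Hedgehog in a Sigma Model

Write ρ=|φ|, n=φ/ρ and Δh=h″+2h′/r. The free radial equation Δh=(1+2/r²)h has the solutions

$$i(r)=\frac{\cosh r}{r}-\frac{\sinh r}{r^2},\qquad k(r)=e^{-r}\Big(\frac1r+\frac1{r^2}\Big). \tag{2}$$

Here i is positive and increasing, 2i′(2)/i(2)<2, and 4k′(4)/k(4)=−26/5.

Set h=k for r≥4. On [0,2] set $h=c_0\,i\,e^{\chi}$, where χ is smooth, convex, and zero on [0,1]. Choose χ′(2)>0 and c₀ so that

$$2h'(2)/h(2)=52/5,\qquad h(2)=h(4). \tag{3}$$

Since i′, χ′ and χ″ are nonnegative,

$$\Delta h\ge(1+2/r^2)h\quad\text{on }(0,2]. \tag{4}$$

Continue h smoothly across [2,4] with exactly one critical point r₀, a nondegenerate maximum. Put ρ₁=h(1), ρ₂=h(2) and ρ₃=h(r₀).

I now seek functions A, B and U of ρ for which $\psi=h\hat x$ is critical for the density A|∇ρ|²+B|∇n|²+U. The equation for n holds automatically. The equation for ρ is

$$2B'+r^2U'=A'r^2h'^2+2Ar^2\Delta h. \tag{5}$$

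Each ρ in (0,ρ₃) is attained at two radii r₋<r₊, and (5) must hold at both. Define the following functions of ρ:

$$z_\pm=r_\pm^2,\qquad z=z_+-z_-,\qquad s_\pm=r_\pm|h'(r_\pm)|.$$

Then $z_\pm'=\mp2z_\pm/s_\pm$. The right side of (5) at $r_\pm$ is $J_\pm=(As_\pm^2)'\mp2As_\pm$. The two equations are therefore equivalent to

$$U'=\frac{J_+-J_-}{z},\qquad 2B'=\frac{z_+J_--z_-J_+}{z}. \tag{6}$$

With zero initial values, these determine functions U[A] and B[A] which are linear in A.

Both are smooth up to ρ₃. To see this, write h=ρ₃−τ² near r₀, with τ a smooth coordinate. Each right side of (6) is a ratio of smooth odd functions of τ, and the denominator has a simple zero. The ratio is smooth and even, so it is a smooth function of τ² by Whitney's theorem [17].

**The case A=1.** Here $J_\pm=2z_\pm\Delta h(r_\pm)$. For ρ≤ρ₁ both sheets solve the free equation, so B[1]=U[1]=ρ². For ρ≤ρ₂, inequality (4) gives

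$$B[1]'=\frac{z_+z_-}{z}\big(\Delta h(r_-)-\Delta h(r_+)\big)\ge2\rho .$$

Thus B[1]≥ρ² on [0,ρ₂].

**The case of a bump function A₁≥0.** Integration by parts in (6) gives

$$U[A_1]=-A_1\frac{s_-^2-s_+^2}{z}+\int_0^\rho A_1u\,d\rho,\qquad 2B[A_1]=A_1\frac{z_+s_-^2-z_-s_+^2}{z}+\int_0^\rho A_1b\,d\rho, \tag{7}$$

where

$$u=(s_-^2-s_+^2)\Big(\frac1z\Big)'-\frac{2(s_++s_-)}{z},\qquad b=-(s_-^2-s_+^2)\Big(\frac{z_-}{z}\Big)'+\frac{2(z_+s_-+z_-s_+)}{z}.$$

At ρ₂ we have z₋=4 and z₊=16, and (3) gives s₋=2s₊. Hence (1/z)′=1/(4s₊) and (z₋/z)′=4/(3s₊) there, so that

$$u(\rho_2)=s_+/4>0,\qquad b(\rho_2)=2s_+>0. \tag{8}$$

Choose a nonzero A₁ supported in a short subinterval of (ρ₁,ρ₂) on which u>0, b>0 and s₋>s₊. Then B[A₁]≥0 everywhere. On [ρ₂,ρ₃], both B[A₁] and U[A₁] are positive constants.

**The model.** Take A=1+λA₁ with λ large. Then B>0 on (0,ρ₃] and U>0 on [ρ₂,ρ₃]. Extend B and U beyond ρ₃ as smooth positive functions, equal to ρ² for large ρ. Define

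$$W_0=\operatorname{tr}(Gg)+U(\rho),\qquad G=A\,nn^T+\rho^{-2}B\,(1-nn^T). \tag{9}$$

The matrix G(φ) is uniformly positive. Both G−1 and U−|φ|² are smooth, have compact support, and vanish for ρ≤ρ₁. The hedgehog ψ is a critical point of E₀=∫W₀. The potential U can be negative only on (ρ₁,ρ₂), a defect which Section 3.4 will remove.

### 3.2. Perturbations Which Move Two Shells Rigidly

The Hessian of E₀ is the regular form

$$Q_0(\xi)=\int\big(\partial_i\xi^TG(\psi)\,\partial_i\xi+|\xi|^2\big)\,d^3x+R(\xi). \tag{10}$$

The integrand of R vanishes where h≤ρ₁. It is bounded by C(|ξ||∇ξ|+|ξ|²).

Fix $\rho_a\in(0,\rho_1)$, and let $\rho_b\in(\rho_2,\rho_3)$. The set $\{\rho_a<h<\rho_b\}$ consists of an inner shell Σ₋ and an outer shell Σ₊. The rest of space consists of a core, a tail, and a layer r₁≤r≤r₂ between the shells. In the core and the tail, the integrand of Q₀ is |∇ξ|²+|ξ|².

**Claim.** If $\rho_b$ is close enough to ρ₃, then Q₀(ξ)>0 for every ξ∉Z which agrees on each shell with some element of Z.

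*Proof.* After subtracting an element of Z, we may assume that ξ=0 on Σ₊ and ξ=ζ∈Z on Σ₋. The tail then contributes its squared H¹ norm.

On the ball r<r₁, write ξ=ζ+η with η supported in the core. The cross term Q₀(ζ,η) vanishes. The ball therefore contributes at least ‖η‖²−C‖ζ‖², with C independent of $\rho_b$.

The layer lies in 2<r<4, and its width d tends to zero as $\rho_b\to\rho_3$. Let D be the integral of |∇ξ|² over it. Since ξ=0 at r₂, integration along radii gives

$$\int_{\rm layer}|\xi|^2\le Cd^2D,\qquad \int_{r=r_1}|\zeta|^2\le CdD. \tag{11}$$

By the first inequality, the layer contributes at least cD when d is small.

On a sphere, the tangential part of ζ is $(h/r)(v_0^{\rm tan}+\omega\times x)$. One term is even in x and the other is odd, so they are orthogonal. Hence $\int_{r=r_1}|\zeta|^2\ge c\|\zeta\|^2$, uniformly for r₁ in [2,4]. The second inequality in (11) now gives ‖ζ‖²≤CdD.

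Altogether,

$$Q_0(\xi)\ge\|\xi\|_{\rm tail}^2+\|\eta\|^2+(c-Cd)D.$$

For small d, this is positive unless ξ=0. ∎

Fix such a value of $\rho_b$.

### 3.3. The Full Lagrangian

Let F(ρ) be smooth, positive on $(\rho_a,\rho_b)$, and zero elsewhere. On the two sheets, $\nabla\psi\nabla\psi^T=g_\pm(\psi)$, where

$$g_\pm(\varphi)=h'(r_\pm)^2\,nn^T+(\rho/r_\pm)^2(1-nn^T). \tag{12}$$

For $\rho_a\le\rho\le\rho_b$, these two matrices are positive definite and distinct. Choose ν, ν₁>0 so that, for all such φ, the closed balls $|g-g_\pm|^2\le\nu_1$ are disjoint and lie in {g>0, det g>ν}. Define

$$P(\varphi,g)=\vartheta(|g-g_+|^2)+\vartheta(|g-g_-|^2).$$

Here ϑ is smooth and nonnegative on [0,∞), with ϑ(s)=s near 0 and ϑ(s)=0 for s≥ν₁.

Next define Φ on R. Set Φ(s)=√s for s≥ν, and continue it by Φ″=θ(s)(√s)″, where θ rises smoothly from 0 on s≤ν/2 to 1 on s≥ν. Then Φ is smooth, concave and increasing. The function Φ−√s is convex for s>0 and vanishes for s≥ν. Hence Φ≥√s for s≥0. Since Φ is linear near 0, this forces Φ(0)>0.

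The Lagrangian of Theorem 1 is (1), with

$$W=W_0+M\,F(\rho)\,\Psi,\qquad \Psi=\Phi(\det g)+\varepsilon P. \tag{13}$$

I will choose ε small, and then M large. The term Φ acts as a rest mass, and P acts as a strain energy. The stiffness Mε can be made large while its ratio to the rest mass stays small. This is how stability and causality are reconciled.

### 3.4. Positive Energy and Causality

Write $\xi\odot p=\xi p^T+p\xi^T$.

**Claim.** For small ε, for $\rho_a\le\rho\le\rho_b$, and for every matrix Γ≥0, the functions

$$t\mapsto\Psi(\Gamma+t\,\xi\odot p)\qquad\text{and}\qquad \xi\mapsto\Psi(\Gamma-\xi\xi^T) \tag{14}$$

are concave.

*Proof.* For Γ>0, put $\langle\xi,p\rangle=\xi^T\Gamma^{-1}p$. Then

$$\frac{\det(\Gamma+t\,\xi\odot p)}{\det\Gamma}=1+2t\langle\xi,p\rangle-t^2\big(\langle\xi,\xi\rangle\langle p,p\rangle-\langle\xi,p\rangle^2\big),\qquad \frac{\det(\Gamma-\xi\xi^T)}{\det\Gamma}=1-\langle\xi,\xi\rangle .$$

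Both determinants are concave, and by continuity they remain so for Γ≥0. Composition with the concave increasing Φ preserves concavity. This deals with all points outside the support of P.

On that compact support, Φ(det g) equals m(g)=√det g. The same identities, with Γ=g, give

$$Dm[\eta\eta^T]=\tfrac12m\langle\eta,\eta\rangle,\qquad D^2m[\xi\odot p,\xi\odot p]=-m\langle\xi,\xi\rangle\langle p,p\rangle .$$

These signs are strict, uniformly over unit vectors. So for small ε we still have $D\Psi[\eta\eta^T]\ge0$ and $D^2\Psi[\xi\odot p,\xi\odot p]\le0$. The latter is the second derivative of the first function in (14). The second derivative of the other function, in a direction η, is

$$D^2\Psi[\xi\odot\eta,\xi\odot\eta]-2D\Psi[\eta\eta^T]\le0.\qquad ∎$$

**Causality.** Take $\Gamma=\nabla\varphi\nabla\varphi^T$ in the second function of (14). This gives $\partial^2\mathcal L/\partial\dot\varphi^2\ge2G$ for all fields. The bound holds in every Lorentz frame. The principal symbol is therefore invertible at every timelike covector, so no spacelike hypersurface is characteristic.

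**Positive energy.** The same convexity in $\dot\varphi$ gives

$$\mathcal H\ge W(\varphi,\nabla\varphi\nabla\varphi^T)+c|\dot\varphi|^2. \tag{15}$$

For Γ≥0 we have W(φ,Γ) ≥ c tr Γ+U+MFΦ(0). The function F has a positive minimum on [ρ₁,ρ₂], the only place where U can be negative. Thus, for large M,

$$W(\varphi,\Gamma)\ge c(\operatorname{tr}\Gamma+|\varphi|^2). \tag{16}$$

Since W is free for $\rho\le\rho_a$, this proves (a).

**Dominant energy condition.** In signature (−+++), the stress tensor is $T_{\mu\nu}=2W_{ab}\partial_\mu\varphi^a\partial_\nu\varphi^b-\eta_{\mu\nu}W$, where $W_{ab}=\partial W/\partial g^{ab}$. It must be nonnegative on pairs of future causal vectors. By bilinearity and continuity, it suffices to check two nonparallel null vectors. In a suitable frame these are positive multiples of $\partial_t\pm\partial_3$.

Put $\Gamma=\partial_1\varphi\,\partial_1\varphi^T+\partial_2\varphi\,\partial_2\varphi^T$. Then $g-\Gamma=\tfrac12(\partial_3\varphi+\dot\varphi)\odot(\partial_3\varphi-\dot\varphi)$. Since W₀ is affine in g, the Claim shows that W is concave on the segment from Γ to g. Therefore

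$$T_{00}-T_{33}=2\big(W(g)-DW(g)[g-\Gamma]\big)\ge2W(\Gamma)\ge0. \tag{17}$$

### 3.5. Why SSOS Holds in This System

Let φ=ψ+tξ, with ξ smooth and compactly supported, and t small. Wherever F(|φ|)≠0, we have Φ(det g)=|det∇φ|. Each perturbed shell covers the set $\{\rho_a<|y|<\rho_b\}$ exactly once. Therefore

$$\int F(|\varphi|)\,\Phi(\det g)\,d^3x=2I,\qquad I=\int F(|y|)\,d^3y, \tag{18}$$

independently of t. The term FP vanishes to second order on ψ. So ψ is a critical point of E, and hence a static solution. Its Hessian is

$$Q=Q_0+M\varepsilon Q_1,\qquad Q_1(\xi)=\int_{\Sigma_-\cup\Sigma_+}F(h)\,|e(\xi)|^2\,d^3x, \tag{19}$$

where $e(\xi)=\nabla\xi\nabla\psi^T+\nabla\psi\nabla\xi^T-Dg_\pm(\psi)\xi$.

On the closed shells ∇ψ is invertible, so we may write ξ=(v·∇)ψ. Differentiating the identity $\nabla\psi\nabla\psi^T=g_\pm(\psi)$ along v gives

$$e(\xi)=\nabla\psi\,(\nabla v+\nabla v^T)\,\nabla\psi^T. \tag{20}$$

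A vector field with zero symmetric gradient on a connected open set is an infinitesimal rigid motion. Thus Q₁(ξ)=0 exactly when ξ agrees on each shell with an element of Z. Section 3.2 and the Lemma now give (c) for large M. By (15), the velocity part of the Hessian is positive as well.

Finally, consider the second derivative of the static density at ψ, along a rank-one change of ∇φ. The term |det∇φ| contributes zero, because the determinant is affine along such lines. The term P is at a minimum, and W₀ contributes a uniformly positive amount. This is the strict Legendre–Hadamard condition. It persists near ψ because the values of (ψ,∇ψ) have compact closure. This completes (b).

## 4. From SSOS to an Energy Barrier

Part (d) does not follow from (c) by Taylor's theorem. A perturbation which is small in H¹ may have large values and large gradients on a small set. Section 4.1 controls the rest-mass term for such perturbations, by an isoperimetric argument in the spirit of Wente [18]. Section 4.2 then separates small gradients from large ones, as in the work of Grabovsky and Mengesha [19].

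### 4.1. The Rest Mass Can Fall Only at Third Order

**Claim.** For every φ=ψ+ξ in X,

$$\int F(|\varphi|)\,|\det\nabla\varphi|\,d^3x\ \ge\ 2I-C\|\xi\|^3. \tag{21}$$

*Proof.* Fix δ₀>0 and an interval about r₀ on which $h\ge\rho_b+2\delta_0$. Some sphere S with radius in that interval satisfies

$$\mu:=\int_S(|\xi|^2+|\nabla\xi|^2)\le C\|\xi\|^2 .$$

On S define $\tilde\varphi=\psi+\pi(\xi)$, where π is the nearest-point projection onto the ball of radius δ₀. Let w(y) and w̃(y) be the winding numbers of $\varphi|_S$ and $\tilde\varphi$ about y. They are defined for almost every y. The linear homotopy from $\tilde\varphi$ to $\psi|_S$ shows that w̃=1 for $|y|\le\rho_b$.

For a smooth vector field Y, the degree formula and Stokes' theorem give

$$\int w\operatorname{div}Y\,d^3y=\int_SY(\varphi)\cdot(\partial_1\varphi\times\partial_2\varphi),$$

with derivatives taken in an oriented orthonormal frame of S. The same formula holds for the Lipschitz map $\tilde\varphi$.

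The two integrands agree almost everywhere on {|ξ|≤δ₀}. Elsewhere each is at most C(|ξ|²+|∇ξ|²) sup|Y| in size. So w−w̃ is a compactly supported function with total variation at most Cμ. The Sobolev inequality for functions of bounded variation [20] yields

$$\int|w-\tilde w|^{3/2}\,d^3y\le C\mu^{3/2}.$$

Since w−w̃ takes integer values, w=1 on $\{|y|\le\rho_b\}$ outside a set of measure at most C‖ξ‖³.

If w(y)=1 and y≠0, then y has a preimage inside S. It also has one outside S, because the winding number on a very large sphere is zero. By the area formula [20], the left side of (21) is the integral of F(|y|) times the number of preimages of y. This proves (21). ∎

### 4.2. Proof of the Barrier

Suppose that (d) fails. Then there are $\varphi_j\in X$ with

$$0<t_j=\operatorname{dist}(\varphi_j,\mathcal O)\to0,\qquad E(\varphi_j)-E(\psi)<t_j^2/j .$$

The distance is attained for large j, because distant translates of ψ tend weakly to zero. After applying a symmetry, $\varphi_j=\psi+t_j\eta_j$ with $\|\eta_j\|=1$ and $\eta_j\perp Z$. Pass to a weak limit η⊥Z.

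Expand E₀ about ψ, leaving the coefficient of the term quadratic in ∇ξ unexpanded. Since G−1 and U−|φ|² have bounded derivatives, the pointwise remainder is O(|ξ|³+|ξ|²|∇ξ|). Its integral is O(‖ξ‖³), because H¹ embeds in L³ and L⁴. Now use Φ(det g)≥|det∇φ| and (21). The result is

$$\frac1j\ge\int\Big(\partial_i\eta_j^TG(\varphi_j)\,\partial_i\eta_j+|\eta_j|^2+\frac{M\varepsilon}{t_j^2}\,FP\Big)d^3x+R(\eta_j)-Ct_j, \tag{22}$$

with FP evaluated on $\varphi_j$. The integrand is nonnegative, and the integral is bounded below by a positive constant. Since $R(\eta_j)\to R(\eta)$, we get R(η)<0. In particular, η≠0.

Let $\Omega_j$ be the set where $|\eta_j|+|\nabla\eta_j|\le t_j^{-1/2}$. Its complement has measure at most $2t_j$. Hence $1_{\Omega_j}(\eta_j,\nabla\eta_j)$ converges weakly in L² to (η,∇η).

On $\Omega_j$, the perturbation and its gradient are at most $t_j^{1/2}$. There the integrand in (22) equals

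$$\partial_i\eta_j^TG(\psi)\,\partial_i\eta_j+|\eta_j|^2+M\varepsilon F(h)|e(\eta_j)|^2+O(t_j^{1/2})\big(|\eta_j|^2+|\nabla\eta_j|^2\big).$$

Discard the complement of $\Omega_j$ in (22), and use weak lower semicontinuity. This gives Q(η)≤0. By (c), η∈Z, so η=0. This contradiction proves (d), and completes Theorem 1. ∎

### 4.3. Orbital Stability

Let φ(t)∈X be any motion which is continuous in H¹ and conserves the total energy H. This includes smooth decaying solutions, for as long as they exist. Suppose that dist(φ(0),𝒪)<δ and H−E(ψ)<cδ².

By (15) and (d), the distance from 𝒪 can never reach δ. Throughout the motion, therefore,

$$c\operatorname{dist}(\varphi(t),\mathcal O)^2+c\|\dot\varphi(t)\|_{L^2}^2\le H-E(\psi). \tag{23}$$

## 5. The Family V(f₀, f₁)

Sections 3 and 4 used the winding numbers of the separate sheets, although these cancel and are not conserved. Theorem 2 uses no winding number at all. Section 5.1 builds V, Section 5.2 computes the relevant part of the Hessian, and Section 5.3 applies the Lemma twice. The symbols h, U and b have new meanings in this section.

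### 5.1. Construction of V

Put σ=rh′/h. On [0,3] let h be the spherical Bessel function

$$h=\frac{\sin r}{r^2}-\frac{\cos r}{r}.$$

It solves Δh−2h/r²=−h, and on this interval it rises to a single maximum and then falls. We have h(3)=0.345… and σ(3)=(sin 3)/h(3)−2=−1.59…, so that 1<σ(3)²<3.

For r≥4 let h be a multiple of k(r/4), which gives σ(4)=−5/2. Join the two pieces by continuing σ smoothly across [3,4] with −2.6<σ<−1. This fixes the multiple.

Along the hedgehog, f₁/f₀=(σ²+2)/r². This ratio is below 1 on [3,4]. It is also below 1 for r≥4, where |σ|≤r/4+3/2. On the other hand, h(√2)>0.37>h(3). So any r<3 with h(r)≤h(3) has r<√2, and there f₁>f₀. The arcs traced in the (f₀,f₁) plane by r<3 and by r≥3 are therefore disjoint.

For some r′<3, h is strictly decreasing on [r′,∞). Along that branch, write $f_1=\bar f(\rho)$. By (5), the branch is critical for a density A(ρ)f₁+U[A](ρ) if

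$$U[A]'=2A(\Delta h-2h/r^2)+A'(h'^2-2h^2/r^2),\qquad U[A](0)=0. \tag{24}$$

Let κ(ρ) be smooth, positive on (h(4),h(3)), and zero elsewhere. For constants Λ, K≥0, define

$$V_{\rm out}=f_1+U[1]+\Lambda\big(\kappa f_1+U[\kappa]\big)+K\kappa\,(f_1-\bar f)^2. \tag{25}$$

For ρ≤h(4), this equals f₁+f₀/16. For h(3)≤ρ<h(r′), it equals $V_{\rm in}=f_1-f_0+\text{const}$.

Set $V=\theta V_{\rm out}+(1-\theta)V_{\rm in}$. Here θ is a smooth cutoff, supported in f₀<h(r′)², which equals 1 near the closure of the arc r≥3 and 0 near the arc r≤r′. The hedgehog is then critical for all Λ and K, and ∂V/∂f₁=1+Λκ along it. Its Hessian has the form

$$Q=Q_a+\Lambda Q_b+KQ_c .$$

The forms $Q_b$ and $Q_c$ are integrals over the shell 3<r<4. The space Z lies in all three null spaces.

### 5.2. The Hessian on the Shell

On the shell write $\xi=a\,h'\hat x+h\,w$, with $w\perp\hat x$. Let $\nabla_S$ and $\operatorname{div}_S$ act on the unit sphere. The first variation of $f_1-\bar f$ is $2(h/r)^2(\sigma^2\partial_ra+\operatorname{div}_Sw+2a/r)$. Thus $Q_c\ge0$, with equality exactly when

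$$\sigma^2\partial_ra+\operatorname{div}_Sw+2a/r=0\quad\text{on the shell}. \tag{26}$$

The form $Q_b$ is the Hessian of κ|∇ρ|²+κρ²|∇n|²+U[κ]. Because the first variation vanishes, we may compute it along the path $\rho=h+tah'$, $n=(\hat x+tw)/|\hat x+tw|$. On this path,

$$|\nabla n|^2=\frac{2}{r^2}+\frac{2t}{r^2}\operatorname{div}_Sw+t^2\Big(|\nabla w|^2-\frac{2|w|^2}{r^2}\Big)+O(t^3).$$

Put b(r)=κ(h)h². The part of the Hessian quadratic in δρ is ∫δρ 𝒜δρ, where 𝒜 is −div(κ∇) plus a potential. Differentiating the radial field equation with respect to r gives

$$h'\mathcal Ah'=-2\kappa h'^2/r^2+2b'/r^3 .$$

Also $\int ah'\,\mathcal A(ah')=\int(\kappa h'^2|\nabla a|^2+a^2h'\mathcal Ah')$. No boundary terms arise, since κ vanishes to all orders at r=3 and r=4. Hence

$$Q_b=\int\Big\{\kappa h'^2\Big(|\nabla a|^2-\frac{2a^2}{r^2}\Big)+b\Big(|\nabla w|^2-\frac{2|w|^2}{r^2}\Big)+\frac{2b'}{r^2}\,a\Big(\operatorname{div}_Sw+\frac ar\Big)\Big\}d^3x. \tag{27}$$

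Expand in real orthonormal spherical harmonics Y, and put L=ℓ(ℓ+1). Different harmonics decouple in both (26) and (27). In one mode, replace a by a(r)Y, and take $w=\beta(r)\nabla_SY+\gamma(r)\,\hat x\times\nabla_SY$. Over the unit sphere,

$$\int|w|^2=L(\beta^2+\gamma^2),\qquad\int|\nabla_Sw|^2=L^2(\beta^2+\gamma^2).$$

The mode therefore contributes

$$\int_3^4\Big\{b\sigma^2\Big(a'^2+\frac{(L-2)a^2}{r^2}\Big)+bL\big(r^2\beta'^2+r^2\gamma'^2+(L-2)(\beta^2+\gamma^2)\big)+2b'a\Big(\frac ar-L\beta\Big)\Big\}dr .$$

Integration by parts replaces the last term by $b\,[-2a'(2a/r-L\beta)+2a^2/r^2+2La\beta']$. Constraint (26) says that 2a/r−Lβ=−σ²a′. Under that constraint, the contribution becomes

$$\int_3^4 b\Big\{3\sigma^2a'^2+(L-2)(\sigma^2-1)\frac{a^2}{r^2}+L\Big(r\beta'+\frac ar\Big)^2+Lr^2\gamma'^2+L(L-2)(\beta^2+\gamma^2)\Big\}dr. \tag{28}$$

### 5.3. Why SSOS Holds Here

Recall that σ²>1 on the shell. There are three cases in (28).

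1. For ℓ≥2, every term is nonnegative. The sum vanishes only if a=β=γ=0.

2. For ℓ=1, the sum is again nonnegative. It vanishes only if a and γ are constant, and then (26) gives β=a/r. These modes are the translations and rotations.

3. For ℓ=0, constraint (26) makes a a multiple of $a_0=\exp\big(-\int_3^r 2\,dr/(r\sigma^2)\big)$, which does not depend on κ. For a=a₀, expression (28) equals
$$\int_3^4 2b\,a_0^2\,\frac{(3-\sigma^2)(2+\sigma^2)}{\sigma^2r^2}\,dr.$$
Since σ(3)²<3, this is positive if κ is weighted heavily enough near r=3. Fix such a κ.

Thus, on the closed subspace $\ker Q_c$, we have $Q_b\ge0$. Equality holds only if ξ agrees on the shell with an element of Z.

For such a ξ, subtract that element of Z, so that ξ vanishes on the shell. Then

$$Q_a(\xi)=\int_{r<3}(|\nabla\xi|^2-|\xi|^2)+\int_{r>4}\big(|\nabla\xi|^2+|\xi|^2/16\big). \tag{29}$$

The lowest Dirichlet eigenvalue of the ball of radius 3 is π²/9>1. So (29) is positive unless ξ=0.

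Apply the Lemma to $Q_a$ and $Q_b$ on $\ker Q_c$, and fix a large Λ. Then apply it to the regular form $Q_a+\Lambda Q_b$ and to $Q_c$ on H¹, and fix a large K. This proves Theorem 2. ∎

## 6. Simpler Systems and Open Questions

### 6.1. Why V(f₀, f₁) Cannot Be Both Stable and Causal

Theorem 2 itself gives a relativistic SSOS soliton, for $\mathcal L=-V(|\varphi|^2,\operatorname{tr}g)$. However, every stable soliton in this family has superluminal perturbations.

Let ψ be any nonzero static solution which decays exponentially with its derivatives, and suppose that V₁=∂V/∂f₁ is positive along it. Consider Derrick's scaling ψ(x/λ) at λ=1. The first derivative of the energy gives ∫(3V−2V₁f₁)=0. Using this, the second derivative is

$$\int(4V_{11}f_1^2-2V_1f_1)\,d^3x .$$

Stability therefore requires V₁₁>0 at some point where ∇ψ≠0. At that point, choose a wave vector q with p=(q·∇)ψ≠0. Short waves polarized along p obey

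$$\omega^2=|q|^2+2V_{11}|p|^2/V_1>|q|^2 .$$

Theorem 1 thus needs more invariants than f₀ and f₁.

### 6.2. Fewer Components, and the Vector Family

Three components are the fewest possible for a spherically symmetric SSOS soliton of type (1). With fewer, SO(3) can only act trivially on the components, so ψ=ψ(r).

The familiar argument for bounces [21] then applies. For a harmonic Y,

$$Q(\psi'Y)=q_0+L\int W_{ab}\,\psi'^a\psi'^b\,dr,$$

where q₀ does not depend on ℓ. Positive kinetic energy means that $W_{ab}$ is positive definite. Translation invariance makes Q vanish at L=2. Hence Q<0 at L=0.

The relativistic family favored in [3] was a four-vector theory, called 𝓛(f₀,f₂,f₄) there. Its invariant f₄ is quartic in the field. At the vacuum, the quadratic part of its energy density is therefore $\epsilon(\varphi_0)-\sum_i\epsilon(\varphi_i)$, where $\epsilon(u)=\mathcal L_2(\dot u^2+|\nabla u|^2)-\mathcal L_0u^2$. This is either indefinite or zero. No smooth member of that family can satisfy the lower bound in (a).

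### 6.3. What Remains Open

The Lagrangians here were built for the purpose and contain cutoff functions. They are not proposed as models of observed particles. The soliton is a local minimum only, since the vacuum has lower energy.

I have not proved that smooth solutions exist for all time, or that the equations remain hyperbolic far from the soliton. The Skyrme model itself loses hyperbolicity on some backgrounds [15].

I also do not know whether Theorem 1 can be achieved with a polynomial Lagrangian, or with two components and no spherical symmetry.
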